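# The degenerate Cahn–Hilliard equation with thermal noise and rough data in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global martingale solutions of the stochastic Cahn–Hilliard equation with degenerate mobility and logarithmic or double-obstacle potential, in every dimension. We remove the finite-energy and Lipschitz assumptions from Scarpa's existence theorem and weaken its entropy assumptions. We also add the conservative noise $\operatorname{div}(\sqrt{m(u)}\circ dW)$ prescribed by the fluctuation–dissipation relation, with $W$ coloured in space. For $m(u)=(1-u^2)^\alpha$ with $1\le\alpha<3$, every measurable initial datum with values in $[-1,1]$ is admissible. This includes the physical case $\alpha=1$, in which the Stratonovich correction is singular.

## 1. Introduction

Let $\mathcal O$ be a smooth bounded connected domain in $\mathbb R^d$, $d\ge1$, with outer normal $\nu$, or a flat torus. We study

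$$du=\operatorname{div}\big(m(u)\nabla(-\Delta u+F'(u))\big)dt+\sum_k g_k(x,u)\,d\beta_k+\sum_j\operatorname{div}\big(\sqrt{m(u)}\,e_j\big)\circ dB_j, \tag{1}$$

with $\partial_\nu u=0$ and no flux through the boundary. The $\beta_k,B_j$ are independent Brownian motions and the $e_j$ are vector fields. The model case is

$$m(r)=(1-r^2)^\alpha,\qquad F''(r)=\frac{\vartheta}{1-r^2}-\vartheta_0,\qquad \alpha\ge1,\ \vartheta\ge0. \tag{2}$$

Here $\vartheta>0$ gives the logarithmic potential and $\vartheta=0$ the double-obstacle potential.

### Previous results

Elliott and Garcke [11] solved the deterministic problem for data of finite energy and entropy; see [5] for a recent account. To my knowledge, the best result for (1) is that of Scarpa [20, Theorem 2.7]. With $M''=1/m$, he obtains martingale solutions when all $e_j$ vanish and

- $u_0\in H^1$, $|u_0|<1$ a.e., and $F(u_0),M(u_0)\in L^1$;
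- $\sum_k\big(\|g_k\|_{W^{1,\infty}}^2+\|g_k^2F''\|_\infty+\|g_k^2/m\|_\infty\big)<\infty$.

Conservative noise with singular potentials has been treated for constant mobility and regular noise coefficients [2, 10].

Square-root noise has been studied for the closely related thin-film equation, where $m(h)=h^n$:

- In dimension one, global solutions are known for $2\le n<4$ [7, 14, 19]. For data without full support see [8, 14, 16].
- In dimension two they are known for $n=2$, where the noise is linear [17, 18].
- For strictly positive data, [1] gives local solutions in all dimensions, and global ones in dimension one under a repulsive potential.
- White noise in dimension one is treated by Dirichlet forms in [15], whose §2.7 surveys the field.

For second-order equations with square-root noise see [12, 13].

### What is new

1. The assumptions $u_0\in H^1$ and $F(u_0)\in L^1$, the Lipschitz continuity of $g$, and the bound on $g^2F''$ are all removed. For example, Wright–Fisher noise $g=\sqrt{1-u^2}$ is allowed when $\alpha=1$.
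2. The conditions involving $M$ are weakened. Pure phases are allowed in the initial datum for all $\alpha<3$, although they have infinite $M$-entropy when $\alpha\ge2$.
3. Thermal noise is included for all $\alpha\ge1$ and all $d$, with no smallness, stationarity or ellipticity assumption. I know of no earlier global existence result for a degenerate fourth-order equation with nonlinear noise of this form in dimension $d\ge2$.

Uniqueness, which is open even without noise, is not addressed.

The proof does not use the free energy. It uses two-sided versions of the thin-film $\alpha$-entropies of [3, 6], which were applied to stochastic problems in [8, 18]. The approximation adapts the regularised entropy variable of [4]. The main new step, in §5.3, controls the singular Stratonovich correction by showing that the sets $\{u=\pm1\}$ are invariant under the fields $e_j$.

## 2. Statement of results

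Fix $T>0$ and let $Q=(0,T)\times\mathcal O$. Unmarked integrals, the product $(\cdot,\cdot)$ and the norms $\|\cdot\|_p$ refer to $\mathcal O$. Put

$$H^2_N=\{v\in H^2:\partial_\nu v=0\},\qquad \mathcal T=\{v\in C^2(\overline{\mathcal O}):\partial_\nu v=0\}.$$

Boundary conditions are void on the torus. We write

$$\rho(r)=1-r^2,\qquad [k](r)=\int_0^r k .$$

Inside spatial integrals, functions of $r$ are evaluated at $u$. For $0\le s<1$ define $S_s:[-1,1]\to[0,\infty]$ by

$$S_s''=\rho^s/m,\qquad S_s(0)=S_s'(0)=0,$$

and by monotone limits at $\pm1$. Thus $S_0=M$.

### Hypotheses

Fix $\gamma\in[0,1)$.

**(H1)** The mobility $m$ is Lipschitz on $[-1,1]$, positive on $(-1,1)$, and $m(\pm1)=0$. If $\gamma\ge2/3$, also $|m'|\le C\rho^{1/4}$. The potential $F\in C^2(-1,1)$ satisfies $F''\ge-C$, and $a:=mF''$ is bounded.

**(H2)** $g=(g_k)\in C(\overline{\mathcal O}\times[-1,1];\ell^2)$, $g(\cdot,\pm1)=0$, and $|g|^2S_\gamma''\le C(1+S_\gamma)$.

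**(H3)** $u_0:\mathcal O\to[-1,1]$ is measurable and $S_\gamma(u_0)\in L^1$.

**(H4)** $\sum_j\|e_j\|^2_{C^2(\overline{\mathcal O})}<\infty$, $e_j\cdot\nu=0$ on $\partial\mathcal O$, and one of the following holds:

- **(a)** all $e_j$ vanish;
- **(b)** $\gamma>0$, $m\in C^1[-1,1]$, $\rho|m'|\le Cm$, and $m\le C\rho^{1+\epsilon}$ for some $\epsilon>0$;
- **(c)** $\gamma=1/2$, $m\in C^1[-1,1]$, $m'(\pm1)\ne0$, and $|g|^2\le C\rho$.

Set $\sigma=0$ in case (a), and $\sigma=\sqrt m$ otherwise.

### Solutions

Let $\Theta_s=[\rho^{s/2}]$. Let $\mathcal X_s$ be the set of $u\in H^1$ with $|u|\le1$ and $\Theta_s(u)\in H^2_N$. For $u\in\mathcal X_s$, define $D^2u$ on $\{|u|<1\}$ by

$$D^2\Theta_s(u)=\Theta_s'(u)D^2u+\Theta_s''(u)\nabla u\otimes\nabla u. \tag{3}$$

Any expression with a factor $\nabla u$ or $D^2u$ is set to zero on $\{|u|=1\}$. Then (3) holds a.e. in $\mathcal O$. Put

$$\mathcal D_s(u)=\int\rho^s\big(|D^2u|^2+\rho^{-2}|\nabla u|^4\big),\qquad Y=1+|D^2u|+\rho^{-1}|\nabla u|^2,$$

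with $\mathcal D_s=\infty$ outside $\mathcal X_s$. Uniformly in $s$,

$$|\nabla u|\le(\rho Y)^{1/2},\qquad \|\Theta_s(u)\|_{H^2}^2+\|\nabla u\|_4^4+\int\rho^sY^2\le C(1+\mathcal D_s(u)). \tag{4}$$

As in [11, 20], the drift is represented by

$$\mathcal A(u;v)=\int\Delta u\,(m\Delta v+m'\nabla u\cdot\nabla v)+\int a\nabla u\cdot\nabla v .$$

By (H1), there is $\kappa>0$ with $|m'|\rho^{-\gamma/2}\le C\rho^{(\gamma-2)/4+\kappa}$. Hölder's inequality then gives

$$|\mathcal A(u;v)|\le C\mathcal D_\gamma(u)^{1/2}\|\Delta v\|_2+C\big(1+\mathcal D_\gamma(u)^{3/4}\big)\|\nabla v\|_4. \tag{5}$$

Define

$$A=\sum_je_j\otimes e_j,\quad b=\sum_j(\operatorname{div}e_j)e_j,\quad q=\sum_j(\operatorname{div}e_j)^2,\quad Lv=\operatorname{div}(A\nabla v).$$

On the boundary, $A\nu=0$ and $b\cdot\nu=0$. With $X_j=\operatorname{div}(\sigma(u)e_j)$, the Stratonovich correction in (1) is $\frac12\operatorname{div}J$, where

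$$J=\sum_j\sigma'(u)X_je_j=\sigma'^2A\nabla u+\sigma\sigma' b .$$

For a weight $f=f(r)$, we write $-\frac12\int fJ\cdot\nabla v$ in the integrated form

$$K_f(u;v)=\frac12\int[f\sigma'^2](u)\,Lv-\frac12\int f\sigma\sigma'\,b\cdot\nabla v .$$

Finally, put

$$\mathcal R_t(v)=(u(t)-u_0,v)+\int_0^t\mathcal A(u;v)\,d\tau-\sum_k\int_0^t(g_k(u),v)\,d\beta_k+\sum_j\int_0^t(\sigma(u)e_j,\nabla v)\,dB_j .$$

The usual weak Itô form of (1) is

$$\mathcal R_t(v)=\int_0^tK_1(u;v)\,d\tau\qquad\text{for all }t\in[0,T],\text{ a.s.} \tag{6}$$

In case (c), $[\sigma'^2]$ diverges logarithmically at $\pm1$. In general we therefore read the correction as an improper integral over $\{|u|<1\}$:

$$\mathcal R(v)=\lim_{s\downarrow0}\int_0^{\cdot}K_{\rho^s}(u;v)\,d\tau\qquad\text{in }L^1(\Omega;C[0,T]). \tag{7}$$

In cases (a) and (b), (6) and (7) are equivalent by dominated convergence.

**Definition.** A *martingale solution* consists of a stochastic basis, independent Brownian motions $\beta_k,B_j$ on it, and an adapted process $u$ such that:

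- $|u|\le1$, and the paths of $u$ are weakly continuous in $L^2$;
- $\mathbb E\int_0^T\mathcal D_\gamma(u)\,dt<\infty$;
- (7) holds for every $v\in\mathcal T$.

### Theorems

**Theorem 1.** *Under (H1)–(H4), equation (1) has a martingale solution with $\sup_{t\le T}\mathbb E\int S_\gamma(u(t))<\infty$.*

In case (a) with $\gamma=0$, the solution lies in $L^2(\Omega\times(0,T);H^2_N)$ and satisfies the weak formulation of [20]. The hypotheses of [20] imply ours in this case. Section 7 shows that the energy bound of [20] is retained when its energy hypotheses hold.

**Theorem 2.** *In case (c), suppose that $\mathcal O$ is a torus, $A$ is positive definite, $g=0$, and the mean of $u_0$ lies in $(-1,1)$. Then the solution constructed for Theorem 1 satisfies*

$$\log(1-u^2)\in L^1(\Omega\times Q),\qquad u\in L^2(\Omega\times(0,T);H^2),$$

*and (6) holds with absolutely convergent integrals. In particular $|u|<1$ a.e., even if $u_0$ takes only the values $\pm1$.*

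**Corollary 3.** *Let $m,F$ be as in (2). Let $g$ be continuous with $|g|^2\le C\rho^{\min(\alpha,2)}$, and let the $e_j$ be tangential with $\sum_j\|e_j\|_{C^2}^2<\infty$.*

- *If $1\le\alpha<3$, then (1) has a martingale solution for every measurable $u_0:\mathcal O\to[-1,1]$.*
- *If $\alpha\ge3$, it has one whenever, in addition, $\rho(u_0)^{-p}\in L^1$ for some $p>\alpha-3$.*

For $\alpha>2$, [20] requires $p=\alpha-2$ and $|g|^2\le C\rho^\alpha$.

*Proof.* For $\alpha\le2$ take $\gamma=1/2$, and for $2<\alpha<3$ take $\gamma\in(\alpha-2,1)$. In both cases $S_\gamma$ and $|g|^2S_\gamma''$ are bounded. For $\alpha\ge3$ take $\gamma\in(0,1)$ with $\alpha-2-\gamma\le p$, and use $1+S_\gamma\asymp\rho^{2+\gamma-\alpha}$. Case (c) applies if $\alpha=1$, and case (b) otherwise. ∎

## 3. Deterministic lemmas

Let $P_\delta$ be the Neumann heat semigroup. It is a contraction on $L^\infty$, and it is bounded and strongly continuous on $H^2_N$. We use the Gagliardo–Nirenberg inequality

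$$\|\nabla z\|_4^2\le C\|z\|_\infty\|z\|_{H^2}. \tag{8}$$

**Lemma 4.** *Let $u\in\mathcal X_0$ and $0\le s\le\gamma$. Then $\mathcal D_0(u)\le C\|\Delta u\|_2^2$, and $u\in\mathcal X_s$ with the same Hessian. Moreover, with $c,C>0$ independent of $s$ and $u$,*

$$I_s(u):=\int\Delta u\,\big(\rho^s\Delta u+(\rho^s)'|\nabla u|^2\big)\ge c\,\mathcal D_s(u)-C .$$

*Proof.* First let $u$ be smooth, with $\partial_\nu u=0$ and $\max|u|<1$. Since $(r\rho^{s-1})'\ge(1-s)\rho^{s-2}$,

$$(1-s)\int\rho^{s-2}|\nabla u|^4\le-\int u\rho^{s-1}\operatorname{div}(|\nabla u|^2\nabla u)\le C\int\rho^{s-1}|\nabla u|^2|D^2u| .$$

By Cauchy–Schwarz,

$$\mathcal D_s(u)\le C\int\rho^s|D^2u|^2. \tag{9}$$

For $s=0$, elliptic regularity gives the first claim.

Next we follow a computation of [6]. Put $\eta=\rho^s$ and

$$T_1=\int\eta'|\nabla u|^2\Delta u,\quad T_2=\int\eta'D^2u\nabla u\cdot\nabla u,\quad \Gamma=\int_{\partial\mathcal O}\eta\,D^2u\nabla u\cdot\nu .$$

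The divergence theorem for $\eta'|\nabla u|^2\nabla u$ and for $\eta(D^2u\nabla u-\Delta u\nabla u)$ gives

$$\int\eta''|\nabla u|^4+T_1+2T_2=0,\qquad T_2-T_1+\int\eta(|D^2u|^2-|\Delta u|^2)=\Gamma .$$

Hence

$$I_s(u)=\frac23\int\eta|D^2u|^2+\frac13\int\eta|\Delta u|^2-\frac13\int\eta''|\nabla u|^4-\frac23\Gamma .$$

Differentiating $\partial_\nu u=0$ tangentially gives $|D^2u\nabla u\cdot\nu|\le C|\nabla u|^2$ on $\partial\mathcal O$. The $W^{1,1}$ trace inequality and (4) then yield

$$|\Gamma|\le C\int\big(\eta|\nabla u|^2+|\eta'||\nabla u|^3+\eta|\nabla u||D^2u|\big)\le C\int\rho^sY^{3/2}\le C(1+\mathcal D_s(u))^{3/4}.$$

Since $\eta''\le0$, the bound on $I_s$ follows from (9) and Young's inequality.

For general $u\in\mathcal X_0$, apply this to $\lambda P_\delta u$ with $\lambda<1$. As $\delta\to0$ these functions converge in $H^2\cap W^{1,4}$ by (8), so both inequalities hold for $\lambda u$. Now let $\lambda\uparrow1$. Fatou's lemma gives $\mathcal D_0(u)\le C\|\Delta u\|_2^2$. Since $\rho(\lambda u)\ge\rho(u)$, dominated convergence then gives the bound on $I_s$. It also shows that $\Theta_s(\lambda u)\to\Theta_s(u)$ in $H^2$ and that (3) holds. ∎

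**Lemma 5.** *Suppose $u_n\to u$ in $L^2(Q)$ and $\sup_n\int_0^T\mathcal D_\gamma(u_n)<\infty$. Then $\int_0^T\mathcal D_\gamma(u)\le\liminf_n\int_0^T\mathcal D_\gamma(u_n)$. For each $v\in\mathcal T$, $\int_0^t\mathcal A(u_n;v)\to\int_0^t\mathcal A(u;v)$ uniformly in $t$.*

*Proof.* It suffices to argue along subsequences. By (4), $u_n$ is bounded in $L^4(0,T;W^{1,4})$, and $z_n=\Theta_\gamma(u_n)$ converges to $z=\Theta_\gamma(u)$ weakly in $L^2(0,T;H^2_N)$. By interpolation, $z_n\to z$ strongly in $L^2(0,T;H^1)$.

Thus $u(t)\in\mathcal X_\gamma$ for a.e. $t$. We may assume that $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e. on $Q'=\{|u|<1\}$. The last term of (3) is bounded in $L^2(Q)$ and converges a.e. on $Q'$. Therefore

$$\rho^{\gamma/2}(u_n)D^2u_n\rightharpoonup\rho^{\gamma/2}(u)D^2u\quad\text{in }L^2(Q').$$

Together with Fatou's lemma, this proves lower semicontinuity.

We claim that $k(u_n)\nabla u_n\to k(u)\nabla u$ in $L^2(Q)$ whenever $k$ is Borel and $|k|\le C\rho^{(\gamma-2)/4+\kappa}$ for some $\kappa>0$. The part $k1_{\{\rho<\delta\}}$ contributes $O(\delta^\kappa)$ in $L^4(Q)$, uniformly in $n$ and also for $u$. The remaining part has the form $\tilde k(z_n)\nabla z_n=\nabla[\tilde k](z_n)$ with $\tilde k$ bounded, so it converges weakly in $L^2(Q)$. Its squared norm is $\int_Q\nabla[\tilde k^2](z_n)\cdot\nabla z_n$, which converges as a weak–strong pairing. This proves the claim.

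Apply the claim to $k=a$ and to $k=m'\rho^{-\gamma/2}$. The first integrand of $\mathcal A(u_n;v)$ is $\rho^{\gamma/2}(u_n)\Delta u_n$, which is bounded in $L^2(Q)$, times a factor that converges strongly in $L^2(Q)$ to a function vanishing off $Q'$. This gives convergence for each $t$. By (5) the time integrals are equicontinuous. ∎

The next lemma is needed only in case (c).

**Lemma 6.** *If $z\in L^\infty(\mathcal O)$ and $\int zLv=0$ for all $v\in\mathcal T$, then $\int z\operatorname{div}(vb)=0$ for all $v\in C^1(\overline{\mathcal O})$.*

*Proof.* We first reduce to the torus. Let $v\in C^\infty(\overline{\mathcal O})$, and let $\phi$ be a smooth extension of $\partial_\nu v$. Let $\xi$ be smooth, positive in $\mathcal O$, and equal to the distance to $\partial\mathcal O$ near the boundary. Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=0$ and $\psi'(0)=1$. Then $v+\delta\psi(\xi/\delta)\phi\in\mathcal T$.

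Since $A\nabla\xi=O(\xi)$, the function $L(\delta\psi(\xi/\delta)\phi)$ is bounded uniformly in $\delta$. It is supported in $\{\xi\le C\delta\}$. Letting $\delta\to0$ gives $\int zLv=0$ for all smooth $v$. Now embed $\mathcal O$ in a large torus, extend $z$ by zero, and extend the $e_j$ by a bounded linear $C^2$ extension operator. On this torus, $(z,Lv)=0$ for all $v\in H^2$.

Put $\lambda=1+\|\Delta A\|_\infty$. For smooth $\phi$ and $\delta>0$, let $w\in H^3$ solve $\lambda w-Lw-\delta\Delta w=\phi$. Since $A$ is symmetric,

$$(Lw,\Delta w)=\sum_i\int A\nabla\partial_iw\cdot\nabla\partial_iw-\frac12\int(\Delta A)\nabla w\cdot\nabla w .$$

Testing the equation with $-\Delta w$ therefore gives $\delta\|\Delta w\|_2^2\le\|\nabla\phi\|_2^2$. So $\delta\Delta w\to0$ in $L^2$ as $\delta\to0$, and $(\lambda-L)H^2$ is dense in $L^2$.

Choose $w_n\in H^2$ with $(\lambda-L)w_n\to\lambda z$ in $L^2$. Pairing with $z$ gives $(w_n,z)\to\|z\|_2^2$. Pairing with $w_n$ shows that $w_n$ is bounded in $L^2$, and then that

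$$\lambda\|w_n-z\|_2^2+\sum_j\|e_j\cdot\nabla w_n\|_2^2\to0 .$$

Hence $b\cdot\nabla w_n\to0$ in $L^2$, and $\int z\operatorname{div}(vb)=-\lim_n\int v\,b\cdot\nabla w_n=0$. ∎

## 4. The problem with truncated noise

Let $V_n$ be the span of the first $n$ Neumann eigenfunctions, and let $\Pi_n$ be the orthogonal projection onto it. Write $W=(\beta_k,B_j)_{k,j}$. Since (H1) also holds with $\gamma=0$, we may use (5), Lemma 5 and the next lemma with $\gamma=0$.

### 4.1 Compactness

We use the following tightness criterion.

**(T)** *Real continuous semimartingales are tight in $L^2(0,T)$ if their initial values are uniformly bounded, their drifts are bounded in $L^1(\Omega\times(0,T))$, and their quadratic variations have uniformly bounded densities.*

Indeed, the drift parts are bounded in probability in $BV$, and the martingale parts in $C^{1/4}$. Both spaces embed compactly in $L^2(0,T)$.

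**Lemma 7.** *Let $\sigma_n\to\sigma$ and $g^n\to g$ be uniformly convergent continuous coefficients, and let $u_{0,n}\to u_0$ in $L^2$. Let $u_n$ be progressively measurable processes on bases carrying Brownian families $W_n$, and let $\mathcal R^n$ be the corresponding residuals. Assume that*

- *$\sup_n\mathbb E\int_0^T\mathcal D_\gamma(u_n)<\infty$;*
- *for some strictly increasing Lipschitz function $h$ and each eigenfunction $v$, the processes $(h(u_n),v)$ are tight in $L^2(0,T)$.*

*Then, after passing to a subsequence and to copies of $(u_n,W_n)$, there are a stochastic basis with a Brownian family $W$ and a progressively measurable $u$ with $\mathbb E\int_0^T\mathcal D_\gamma(u)<\infty$, such that*

$$u_n\to u\ \text{ a.s. in }L^2(Q),\qquad \mathcal R^n(v)\to\mathcal R(v)\ \text{ in probability in }L^2(0,T)\quad(v\in\mathcal T).$$

*If, for each eigenfunction $v$, $\mathcal R(v)$ agrees a.e. with a continuous adapted process starting at $0$, then $u$ has an adapted, weakly continuous representative starting at $u_0$.*

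*Proof.* By (4), $\mathbb E\|(I-\Pi_N)h(u_n)\|^2_{L^2(Q)}\to0$ as $N\to\infty$, uniformly in $n$. Hence $h(u_n)$ is tight in $L^2(Q)$. Since $h^{-1}$ is continuous and bounded, so is $u_n$.

By Lemma 5, $\int_0^T\mathcal D_\gamma$ is a Borel functional on $L^2(Q)$. Apply Skorokhod's representation theorem to $(u_n,W_n,\int_0^T\mathcal D_\gamma(u_n))$ in $L^2(Q)\times C[0,T]^{\mathbb N}\times\mathbb R$. The hypotheses of Lemma 5 then hold almost surely. This gives convergence of the drift terms and, by Fatou's lemma, the bound on $\mathcal D_\gamma(u)$.

The increments of $W_n$ after time $t$ are independent of $(u_n,W_n)|_{[0,t]}$, and this property passes to the limit. So $W$ is Brownian for the augmented filtration generated by $(u,W)$. Backward time averages give a progressively measurable representative of $u$.

The stochastic integrands in $\mathcal R^n(v)$ converge a.s. in $L^2(0,T;\ell^2)$. By [9, Lemma 2.1], convergence in probability of the integrands in this space and of the driving Wiener processes implies convergence in probability of the integrals in $L^2(0,T)$.

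Under the last hypothesis, every Fourier coefficient of $u$ has a continuous adapted representative. The final claim follows because $\{|u|\le1\}$ is weakly compact in $L^2$. ∎

### 4.2 Regular solutions

For the rest of Section 4, replace $\sigma$ by an arbitrary function in $C^1_c(-1,1)$, and let $g$ be continuous and zero for $|r|$ near $1$. A *regular solution* is a solution of (6) with these coefficients such that $\mathbb E\int_0^T\mathcal D_0(u)<\infty$.

Let $(Z_l)$ list the functions $g_k(u)$ and $X_j$, so that the noise is $\sum_lZ_l\,dW_l$. Since $m\le C\rho$, the function $S_0'$ maps $(-1,1)$ onto $\mathbb R$. Its inverse $U$ satisfies $U'=m(U)$, so $U\in C^{1,1}(\mathbb R)$.

**Proposition 8.** *If $u_0=U(w_0)$ with $w_0\in\bigcup_nV_n$, then a regular solution exists.*

*Proof.* For $w\in V_n$ put

$$u=U(w),\qquad \Psi_n(w)=\int[U](w)+\frac1{2n}\|w\|_2^2 .$$

The function $\Psi_n$ is $C^2$ and uniformly convex. So $w\mapsto y=\nabla\Psi_n(w)=\Pi_nu+w/n$ is a $C^1$ diffeomorphism of $V_n$. The Legendre transform

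$$\Psi_n^*(y)=\int S_0(u)+\frac1{2n}\|w\|_2^2$$

is $C^2$ and has gradient $w$. For $Z\in L^2$,

$$\big(D^2\Psi_n^*(y)\Pi_nZ,\Pi_nZ\big)=\sup_{z\in V_n}\Big\{2(Z,z)-\int\big(m(u)+\tfrac1n\big)z^2\Big\}\le\int\frac{Z^2}{m(u)} .$$

For large $n$, consider the finite-dimensional equation

$$d(y,v)=(K_1-\mathcal A)(u;v)\,dt+\sum_l(Z_l,v)\,dW_l\quad(v\in V_n),\qquad w(0)=w_0 .$$

Its coefficients are continuous in $y$; for $\mathcal A$, apply Lemma 5 to time-independent functions. By Skorokhod's existence theorem and martingale representation, it has a weak solution up to an explosion time.

Since $m(u)\nabla w=\nabla u$,

$$\mathcal A(u;w)=\|\Delta u\|_2^2+\int F''|\nabla u|^2 .$$

Since $\sigma$ and $g$ vanish near $\pm1$,

$$|K_1(u;w)|+\sum_l\int Z_l^2/m\le C(1+\|\nabla u\|_2^2).$$

Also $\|\nabla u\|_2^2\le C\|\Delta u\|_2$, because $|u|\le1$. Itô's formula therefore gives

$$d\Psi_n^*(y)+\tfrac12\|\Delta u\|_2^2\,dt\le C\,dt+d(\text{local martingale}),$$

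with $C$ independent of $n$. Stopping when $\|w\|_2$ is large excludes explosion. With Lemma 4 we obtain

$$\sup_t\tfrac1n\mathbb E\|w_n(t)\|_2^2+\mathbb E\int_0^T\mathcal D_0(u_n)\le C .$$

In particular $w_n/n\to0$ in $L^2(\Omega\times Q)$.

Fix an eigenfunction $v$. By (5) and (T), $(y_n,v)$ is tight in $L^2(0,T)$, and hence so is $(u_n,v)$. Moreover,

$$\mathcal R^n_t(v)=\int_0^tK_1(u_n;v)\,d\tau-\tfrac1n(w_n(t)-w_0,v).$$

Lemma 7 now gives (6) for eigenfunctions. Their span is dense in $\mathcal T$ for the $H^2\cap W^{1,4}$ norm: approximate $v$ by $P_\delta v$, use (8), and truncate the expansion. So (6) holds for all $v\in\mathcal T$. ∎

### 4.3 An Itô formula

For a function $f$ on $(-1,1)$, put $\omega_f=\rho^{1/2}|f|+\rho|f'|+\rho^2|f''|$. The integrand of $\mathcal A(u;vf(u))$ is

$$\Delta u\Big\{mf\Delta v+(m'f+2mf')\nabla u\cdot\nabla v+v(mf')'|\nabla u|^2+vmf'\Delta u\Big\}+af\nabla u\cdot\nabla v+avf'|\nabla u|^2 .$$

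Using $m\le C\rho$ and (4), we get for $v\in\mathcal T$

$$|\mathcal A(u;vf(u))|\le C_v\int\omega_f\,Y^2, \tag{10}$$

and the same bound holds pointwise for the integrands.

**Proposition 9.** *Let $u$ be a regular solution and $v\in\mathcal T$. Suppose that either $f\in C^{1,1}[-1,1]$, or $f\in C[-1,1]\cap C^2(-1,1)$ and $\omega_f$ is bounded. Then*

$$\big([f](u(t))-[f](u_0),v\big)+\int_0^t\mathcal A(u;vf(u))\,d\tau=\int_0^t(K_f+H_f)(u;v)\,d\tau+N_t, \tag{11}$$

*where*

$$H_f(u;v)=\frac12\int vf'\,(|g|^2+q\sigma^2)-\frac12\int[f'\sigma\sigma'](u)\operatorname{div}(vb).$$

*Here $N$ is a continuous martingale with $N_0=0$ and*

$$\frac{d\langle N\rangle}{dt}\le C_v\big(\sup|fg|+\sup|f\sigma|+\|f\sigma'\|_{L^1(-1,1)}\big)^2. \tag{12}$$

*Proof.* First let $f\in C^{1,1}[-1,1]$. The process $u^\delta=P_\delta u$ takes values in $[-1,1]$ and is a continuous semimartingale in every Sobolev space $H^k$. With $\zeta_\delta=P_\delta(vf(u^\delta))$, Itô's formula gives

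$$d([f](u^\delta),v)=(K_1-\mathcal A)(u;\zeta_\delta)\,dt+\frac12\sum_l\int vf'(u^\delta)(P_\delta Z_l)^2\,dt+\sum_l(\zeta_\delta,Z_l)\,dW_l .$$

By (8),

$$\|\zeta_\delta\|_\infty\le C,\qquad \|\zeta_\delta\|_{H^2}+\|\nabla\zeta_\delta\|_4^2\le C(1+\mathcal D_0(u)^{1/2}).$$

So for a.e. $(\omega,t)$, $\zeta_\delta\to vf(u)$ strongly in $L^2$ and weakly in $H^2\cap W^{1,4}$. Weak convergence suffices, because the first drift term is linear in $\zeta_\delta$. By (5), that term is dominated by $C(1+\mathcal D_0(u))$. Also $\sum_l\|Z_l\|_2^2\le C(1+\|\nabla u\|_2^2)$. We may therefore let $\delta\to0$ in every term.

Since $X_j-\sigma'e_j\cdot\nabla u=\sigma\operatorname{div}e_j$, the terms quadratic in $\nabla u$ cancel:

$$K_1(u;vf(u))+\frac12\sum_j\int vf'X_j^2=K_f(u;v)+\frac12\int vf'\,(q\sigma^2+\sigma\sigma'b\cdot\nabla u).$$

Integrating the last term by parts gives (11). The bound (12) follows from

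$$(vf(u),X_j)=\int vf\sigma\operatorname{div}e_j-\int[f\sigma'](u)\operatorname{div}(ve_j).$$

For $f$ in the second class, apply (11) to $f(\lambda\,\cdot)$ and let $\lambda\uparrow1$. The weights $\omega_{f(\lambda\cdot)}$ are uniformly bounded and $\mathbb E\int_QY^2<\infty$, so (10) allows dominated convergence. The noise terms converge because $\sigma$ and $g$ vanish near $\pm1$. ∎

## 5. Proof of Theorem 1

We return to the original $\sigma$ and $g$. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put

$$\chi_n=\chi(n\rho),\qquad\sigma_n=\chi_n\sigma,\qquad g^n=\chi_ng .$$

Then $|\chi_n'|\le C/\rho$, and $\sigma_n\to\sigma$, $g^n\to g$ uniformly. In case (c) we have $m\asymp\rho$. So in all cases

$$|\sigma_n'|\le C\sqrt m/\rho,\qquad|\sigma_n\sigma_n'|\le Cm/\rho\le C. \tag{13}$$

Choose $u_{0,n}\in U(\bigcup_NV_N)$ with $u_{0,n}\to u_0$ in $L^2$ and $\int S_\gamma(u_{0,n})\le\int S_\gamma(u_0)+1$. This is possible because, for $0<\lambda<1$, we have $S_\gamma(\lambda u_0)\le S_\gamma(u_0)$, and the bounded function $U^{-1}(\lambda u_0)$ is a bounded a.e. limit of elements of $\bigcup_NV_N$.

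Let $u_n$ be a regular solution with data $(\sigma_n,g^n,u_{0,n})$. Write $K^n_f$ and $H^n_f$ for the corresponding functionals. Constants below do not depend on $n$ or $s$.

### 5.1 Entropy estimates

Let $0\le s\le\gamma$. Apply (11) with $v=1$ and $f=[\chi_lS_s'']$, where $l\ge2n$. Then $K^n_f=0$, the term $H^n_f$ does not depend on $l$, and

$$\mathcal A(u;f(u))=\int\Delta u\,\big(\chi_l\rho^s\Delta u+(\chi_l\rho^s)'|\nabla u|^2\big)+\int\chi_l\rho^sF''|\nabla u|^2 .$$

The first integrand is dominated by $CY^2$, so its integral tends to $I_s(u)$ as $l\to\infty$. The second integral is at least $-C\mathcal D_s(u)^{1/2}$. Also $[f]\uparrow S_s$ and $q\sigma_n^2S_s''\le C$. Taking expectations and using Lemma 4, we obtain

$$\mathbb E\int S_s(u_n(t))+c\,\mathbb E\int_0^t\mathcal D_s(u_n)\le C+\int S_s(u_{0,n})+\mathbb E\int_0^t\!\!\int S_s''|g^n|^2+E_{n,s}, \tag{14}$$

where

$$E_{n,s}=\mathbb E\int_0^T\Big|\int[\rho^s\sigma_n\sigma_n'/m](u_n)\operatorname{div}b\,\Big|\,dt .$$

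In case (a), $E_{n,s}=0$. Otherwise (13) gives $|\rho^s\sigma_n\sigma_n'/m|\le C\rho^{s-1}$, so $E_{n,s}\le C/s$ for $s>0$.

Take $s=\gamma$. The right side of (14) is finite for each $n$, so (H2) and Gronwall's lemma give

$$\sup_t\mathbb E\int S_\gamma(u_n(t))+\mathbb E\int_0^T\mathcal D_\gamma(u_n)\le C. \tag{15}$$

In case (c), $S_s$ and $S_s''|g|^2$ are bounded uniformly in $s$. Hence in that case we also have

$$\mathbb E\int_0^T\mathcal D_s(u_n)\le C(1+E_{n,s})\le C/s\qquad(0<s\le\tfrac12). \tag{16}$$

### 5.2 Passage to the limit

Apply (11) with $f=\rho$. Since $\omega_\rho\le C\rho$, the term $\mathcal A(u_n;v\rho(u_n))$ is bounded in $L^1(\Omega\times(0,T))$ by (4), (10) and (15). By (12) and (13), the terms $K^n_\rho$, $H_\rho^n$ and $d\langle N\rangle/dt$ are uniformly bounded.

So (T) holds, and Lemma 7 applies with $h=[\rho]$. Let $u$ be the limit. We may assume that $u_n\to u$ a.e. in $\Omega\times Q$.

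Suppose that $f$ is continuous and $|f|\le C\rho^s$ for some $s>0$, or that $f=1$ and we are in case (a) or (b). By (13), $f\sigma_n'^2\to f\sigma'^2$ in $L^1(-1,1)$, and $f\sigma_n\sigma_n'\to f\sigma\sigma'$ uniformly. Hence

$$K^n_f(u_n;v)\to K_f(u;v)\quad\text{in }L^1(\Omega\times(0,T)). \tag{17}$$

In cases (a) and (b), taking $f=1$ proves (6) for a.e. $t$. The last part of Lemma 7 then gives a martingale solution.

### 5.3 The critical case (c)

Here (17) is not available for $f=1$. We show instead that no part of the correction concentrates at the pure phases:

$$\lim_{s\downarrow0}\limsup_{n\to\infty}\ \mathbb E\sup_t\Big|\int_0^tK^n_{1-\rho^s}(u_n;v)\,d\tau\Big|=0\qquad(v\in\mathcal T). \tag{18}$$

The estimates below depend only on the law of $u_n$, so they also hold for the copies given by Lemma 7.

We use an elementary fact. For $k\in C[-1,1]$, as $s\downarrow0$,

$$s\,[k\rho^{s-1}](r)\to\tfrac12k(1)1_{\{r=1\}}-\tfrac12k(-1)1_{\{r=-1\}}, \tag{19}$$

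pointwise and boundedly on $[-1,1]$. Indeed, $s\rho^{s-1}\to0$ locally uniformly in $(-1,1)$, while $s\int_0^1\rho^{s-1}\to\frac12$.

**Step 1: solving the Itô formula for the correction.** Let $0<s\le\frac14$, and consider the choices

$$f=s(1\pm r)\rho^s,\ \ \lambda=s^2;\qquad\qquad f=1-\rho^s,\ \ \lambda=s .$$

Using $1-\rho^s\le s|\log\rho|$ and differentiating, we find in each case that

$$|f|\le Cs\rho^{-1/4},\qquad\omega_f\le C(s\rho^{1/4}+\lambda\rho^s).$$

Recall that $|g|+\sigma_n\le C\rho^{1/2}$ and $|\sigma_n'|\le C\rho^{-1/2}$. The terms of (11) are therefore bounded as follows.

- The terms containing $[f]$, and the first integral in $H^n_f$, are $O(s)$.
- By (12) and Doob's inequality, $\mathbb E\sup_t|N_t|\le Cs$.
- By (4) and (10), $|\mathcal A(u_n;vf(u_n))|\le Cs(1+\mathcal D_{1/4}(u_n))+C\lambda\mathcal D_s(u_n)$.

Using (16) for $\mathcal D_{1/4}$, we conclude that

$$\mathbb E\sup_t\Big|\int_0^tK_f^n(u_n;v)\Big|\le Cs+C\lambda\,\mathbb E\int_0^T\mathcal D_s(u_n)+\mathbb E\int_0^T\Big|\int[f'\sigma_n\sigma_n'](u_n)\operatorname{div}(vb)\Big|. \tag{20}$$

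**Step 2: invariance of the pure phases.** Take $f=s(1\pm r)\rho^s$. Then $\|f'\|_{L^1(-1,1)}\le Cs$. By (13) and (16), the right side of (20) is at most $Cs$. By (17),

$$\mathbb E\sup_t\Big|\int_0^tK_f(u;v)\,d\tau\Big|\le Cs .$$

We have $f\sigma\sigma'=O(s)$, and $[f\sigma'^2]=s[k\rho^{s-1}]$ with

$$k=(1\pm r)\frac{\rho\,m'^2}{4m}\in C[-1,1],\qquad k(\mp1)=0\ne k(\pm1).$$

Letting $s\to0$ and using (19) gives $\int_0^t\!\int1_{\{u=\pm1\}}Lv=0$ for all $t$, almost surely.

The space $\mathcal T$ is separable. So for a.e. $(\omega,t)$, Lemma 6 applies to each of the two functions $1_{\{u(t)=\pm1\}}$, and

$$\int1_{\{u(t)=\pm1\}}\operatorname{div}(vb)=0\qquad(v\in\mathcal T). \tag{21}$$

**Step 3: proof of (18).** Let $k_n$ be uniformly bounded functions converging pointwise on $(-1,1)$ to some $k\in C[-1,1]$. For fixed $s$, $[k_n\rho^{s-1}]$ converges uniformly to the continuous function $[k\rho^{s-1}]$. So (19), (21) and bounded convergence give

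$$\lim_{s\downarrow0}\lim_{n\to\infty}\mathbb E\int_0^T\Big|\int s[k_n\rho^{s-1}](u_n)\operatorname{div}(vb)\Big|\,dt=0. \tag{22}$$

First use (22) with $v=1$ and $k_n=\rho\sigma_n\sigma_n'/m\to\rho m'/(2m)$. This gives $\lim_s\lim_nsE_{n,s}=0$, which improves (16) to

$$\lim_{s\downarrow0}\limsup_{n\to\infty}\ s\,\mathbb E\int_0^T\mathcal D_s(u_n)=0 .$$

Now take $f=1-\rho^s$ in (20). By the last display, the second term on the right vanishes in the iterated limit. Since $f'=2sr\rho^{s-1}$, the third term vanishes by (22) with $k_n=2r\sigma_n\sigma_n'\to rm'$. This proves (18).

**Step 4: the equation.** By (6) for $u_n$,

$$\mathcal R^n(v)-\int_0^\cdot K^n_{\rho^s}(u_n;v)=\int_0^\cdot K^n_{1-\rho^s}(u_n;v).$$

By Lemma 7 and (17), the left side converges in probability in $L^2(0,T)$. The $L^\infty$ norm is lower semicontinuous on $L^2(0,T)$. Fatou's lemma and (18) therefore give

$$\lim_{s\downarrow0}\mathbb E\Big\|\mathcal R(v)-\int_0^\cdot K_{\rho^s}(u;v)\Big\|_{L^\infty(0,T)}=0 .$$

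So $\mathcal R(v)$ agrees a.e. with a continuous adapted process starting at $0$. By Lemma 7, $u$ has a weakly continuous representative, and this representative satisfies (7).

### 5.4 The entropy bound

In all three cases, (15) and Fatou's lemma give $\mathbb E\int S_\gamma(u(t))\le C$ for a.e. $t$. The convex functional $\int S_\gamma$ is weakly lower semicontinuous and $u$ is weakly continuous, so the bound holds for every $t$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Fehrman [12] observed, for second-order Dean–Kawasaki equations, that the Stratonovich correction makes the logarithm of the solution integrable. We use the same mechanism, through an $H^{-1}$ estimate.

Write $\bar u$ for the spatial mean. Let $Gu$ be the mean-zero solution of $-LGu=u-\bar u$. The operator $G$ is self-adjoint on $L^2$. By elliptic regularity, $\|Gu\|_{W^{2,4}}\le C$ whenever $|u|\le1$.

Apply Itô's formula to $\frac12(P_\delta u_n,GP_\delta u_n)$ and let $\delta\to0$, as in Proposition 9. This gives

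$$\tfrac12\mathbb E(u_n,Gu_n)\Big|_0^T=\mathbb E\int_0^T\Big\{(K_1^n-\mathcal A)(u_n;Gu_n)+\tfrac12\sum_j(X_j,GX_j)\Big\}dt .$$

The left side is bounded. The $\mathcal A$ term is bounded by (5) and (15). The last term is bounded because $(X_j,GX_j)\le C\|\sigma_n(u_n)e_j\|_2^2$. With $\Lambda_n=[\sigma_n'^2]$, (13) gives

$$K_1^n(u_n;Gu_n)=-\tfrac12\int\Lambda_n(u_n)(u_n-\bar u_n)+O(1).$$

Consequently $\mathbb E\int_Q\Lambda_n(u_n)(u_n-\bar u_n)\le C$.

The function $\Lambda_n(r)$ has the sign of $r$, and $(1-|r|)|\Lambda_n(r)|\le C$ by (13). Hence, for $|y|\le1$,

$$\Lambda_n(r)(r-y)\ge(1-|y|)|\Lambda_n(r)|-C .$$

Since $g=0$, mass is conserved, so $\bar u_n=\bar u_{0,n}\to\bar u_0\in(-1,1)$. Therefore $\mathbb E\int_Q|\Lambda_n(u_n)|\le C$ for large $n$.

Each $\Lambda_n$ is nondecreasing and agrees with $\Lambda=[\sigma'^2]$ on $\{\rho\ge1/n\}$. Thus $\liminf_n|\Lambda_n(u_n)|\ge|\Lambda(u)|$ a.e. Since $1+|\Lambda|\asymp1+|\log\rho|$, Fatou's lemma gives $\log\rho(u)\in L^1(\Omega\times Q)$. Dominated convergence now turns (7) into (6).

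Finally,

$$\limsup_nE_{n,s}\le C\,\mathbb E\int_Q\big|[\rho^{s-1}](u)\big|\le C\,\mathbb E\int_Q(1+|\log\rho(u)|),$$

and the right side is finite and independent of $s$. By (4), (16) and weak lower semicontinuity, $\Theta_s(u)$ is bounded in $L^2(\Omega\times(0,T);H^2)$ uniformly in $s$. Since $\Theta_s(u)\to u$ uniformly as $s\to0$, $u$ belongs to the same space. ∎

## 7. Finite-energy data

Let the domain, $m$ and $F$ be as in [20], and assume (H1)–(H3) and case (a). Suppose also that $u_0\in H^1$, $F(u_0)\in L^1$, $g$ does not depend on $x$, and

$$\Sigma(g):=\sum_k\big(\|g_k\|^2_{W^{1,\infty}}+\|g_k^2F''\|_\infty\big)<\infty .$$

In Section 5 we may then take for $u_n$ the solutions of [20, Theorem 2.7] with data $\chi_ng$ and $(1-\frac1n)u_0$. These are regular solutions.

Since $g_k(\pm1)=0$ and $|\chi_n'|\le C/\rho$, we have $\Sigma(\chi_ng)\le C\Sigma(g)$. The first estimate in [20, §4.2] uses the noise only through $\Sigma$, and the datum only through its $H^1$ norm and energy. It is therefore uniform in $n$, and lower semicontinuity gives

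$$\sup_{t\le T}\mathbb E\Big(\|\nabla u(t)\|_2^2+\int F(u(t))\Big)<\infty .$$

So the energy bound of [20] persists under its energy hypotheses, even when $M(u_0)\notin L^1$.
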